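\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\G{{\mathcal G}}
\def\F{{\mathcal F}}
\def\P{{\mathcal P}}
\def\e{\varepsilon}
\def\Aut{\operatorname{Aut}}
\def\Out{\operatorname{Out}}
\def\Lip{\operatorname{Lip}}
\def\vol{\operatorname{vol}}
\def\Min{\operatorname{Min}}
\def\rank{\operatorname{rank}}

\title[Uniform co-compactness]{Uniform co-compactness for relatively irreducible automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be an automorphism of $G=G_1*\dots*G_k*F_r$ which is irreducible relative to this
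splitting, with growth rate $\lambda$. Francaviglia, Martino and Syrigos proved that, when
$\lambda>1$, the set of train track points of $\phi$ is compact modulo $\langle\phi\rangle$. We show
that the quotient has diameter at most $C\log\lambda$ and meets at most $\lambda^C$ simplices, where
$C$ depends only on $k+r$. Both estimates are optimal up to the value of $C$.

The first estimate is a case of an inequality which holds on the whole relative outer space, with no
assumption on $\lambda$: modulo $\langle\phi\rangle$, the distance between two points is bounded
linearly by their logarithmic displacements. This property characterises irreducibility.

As applications, we bound conjugators of irreducible automorphisms linearly in the Lipschitz metric,
and we decide conjugacy of exponentially growing irreducible elements of $\Out(F_n)$ in polynomial
time, for each fixed $n$.
\end{abstract}

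\maketitle
\tableofcontents

\section{Introduction}

\textbf{Overview.}
The automorphisms which preserve a free factor system act on the relative outer space of Guirardel
and Levitt~\cite{GL}. For an irreducible automorphism, the points that are moved least are exactly
those which support a train track representative~\cite{FM}. This Min-Set plays the role of the axis
of a pseudo-Anosov map, although it need not be a line. Francaviglia, Martino and Syrigos~\cite{FMS3}
proved that it is compact modulo the automorphism, provided that the growth is exponential. They
argue by contradiction, through limit trees and North-South dynamics, and obtain no estimate for the
quotient. Here we determine how large the quotient can be.

\medskip
\textbf{Main Results of the Paper.}
Let $\G$ be a free factor system of $G$, of rank $n\geq2$, and let $\O_1(\G)$ be the co-volume-one
relative outer space. We write $\Lambda$ for the stretching factor and
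$d(X,Y)=\log(\Lambda(X,Y)\Lambda(Y,X))$ for the symmetric Lipschitz metric. The displacement of $X$
is $\lambda_\phi(X)=\Lambda(X,X\phi)$. Its infimum is $\lambda(\phi)$, and $\Min_1(\phi)$ is the set
of points of $\O_1(\G)$ which attain it. Definitions are recalled in Section~\ref{s2}.

\begin{restatable*}{thm}{Main}\label{main}
There is a constant $C$, depending only on $n=\rank(\G)$, such that for every $\G$-irreducible
$[\phi]\in\Out(\G)$ and all $X,Y\in\O_1(\G)$,
$$\min_{t\in\Z}\,d(X,Y\phi^t)\leq C\log\big(2\lambda_\phi(X)\lambda_\phi(Y)\big).$$
\end{restatable*}

The points need not be train track points, the growth need not be exponential, and powers of $\phi$
may be reducible. The constant depends neither on $\phi$ nor on the vertex groups. For
$X\in\Min_1(\phi)$, the triangle inequality gives a converse, so that
$$\log\lambda_\phi(Y)\ \leq\ \log\lambda(\phi)+\min_{t}d(X,Y\phi^t)\ \leq\ C'\log(2\lambda_\phi(Y))$$
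for all $Y$, with $C'=C'(n)$.

A ball of radius $C\log\lambda(\phi)$ may meet infinitely many simplices. The Min-Set meets very few
of them.

\begin{restatable*}{thm}{Count}\label{count}
There is a constant $C$, depending only on $n=\rank(\G)$, with the following property. If
$[\phi]\in\Out(\G)$ is $\G$-irreducible and $\lambda(\phi)>1$, then $\Min_1(\phi)/\langle\phi\rangle$
has diameter at most $C\log\lambda(\phi)$, and the simplices which meet $\Min_1(\phi)$ fall into at
most $\lambda(\phi)^C$ orbits under $\langle\phi\rangle$.
\end{restatable*}

This contains the main theorem of~\cite{FMS3} and the local finiteness of $\Min_1(\phi)$ proved
in~\cite{FMS1}. Neither result is used in our proofs. The diameter can be as large as
$\frac12\log\lambda(\phi)$ and the number of orbits can exceed $\lambda(\phi)-1$
(Proposition~\ref{sharp}). Theorem~\ref{main} fails, with any constant, for every reducible
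automorphism (Proposition~\ref{converse}).

\begin{rem*}
For free groups, co-compactness goes back to Handel and Mosher~\cite{HMaxes}, in the non-geometric
fully irreducible case; see also~\cite{FMS2}, and~\cite{PT} for the cell structure of the axis
bundle. In that setting one can bound the quotient by counting all train track maps with growth rate
at most $\lambda(\phi)$. For $n\geq3$, however, their number grows faster than any
polynomial~\cite{KP}.

For a fixed fully irreducible element of $\Out(F_n)$, Algom-Kfir's contraction theorem~\cite{AK}
implies a linear inequality like that of Theorem~\ref{main}, with constants which depend on the
automorphism. For free products, the results of \cite[Sections 3 and 7]{FMS3} imply that, when
$\lambda(\phi)>1$, each sublevel set of $\lambda_\phi$ is bounded modulo $\langle\phi\rangle$, again
without uniformity. When $\lambda(\phi)=1$, Collins~\cite{Col} showed that $\Min_1(\phi)$ is a point.
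\end{rem*}

\textbf{Applications.}
Fix a base point $O\in\O_1(\G)$ and put $\|\phi\|=\Lambda(O,O\phi)$. Our first application is an
analogue, for irreducible elements and for the Lipschitz metric, of the linear conjugator bound in
mapping class groups~\cite{MM,Tao}.

\begin{restatable*}{cor}{Conjugator}\label{conjugator}
If $[\phi],[\psi]\in\Out(\G)$ are $\G$-irreducible and conjugate, then they are conjugate by some
$[\theta]\in\Out(\G)$ with $\|\theta^{\pm1}\|\leq(2\|\phi\|\,\|\psi\|)^C$, where $C$ depends only on
$\rank(\G)$.
\end{restatable*}

Conjugacy of fully irreducible elements of $\Out(F_n)$ is decidable by work of Sela, Los and
Lustig~\cite{Sela,Los,Lus}. Full irreducibility can be detected in polynomial time~\cite{Kap}, but we
know of no earlier polynomial bound for conjugacy.

\begin{restatable*}{thm}{Algorithm}\label{algorithm}
Fix $n\geq2$. Given two irreducible automorphisms of $F_n$ with exponential growth, described by the
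images of a basis, one can decide whether they are conjugate in $\Out(F_n)$ in time polynomial in the
total length of these images.
\end{restatable*}

We do not determine the best constants. Nor do we treat reducible automorphisms modulo their
centralisers: those centralisers are now known to be of type VF in $\Out(F_n)$~\cite{AGHW}, but the
general conjugacy problem remains open.

\medskip
\textbf{Strategy of the Proof of Theorem~\ref{main}.}
Suppose that $\lambda(\phi)>1$. Let $X$ be a train track point and let $Y$ have displacement at most
$L$.
\begin{enumerate}
\item We measure the part of each axis in $X$ that lies deep inside legal segments. We move $Y$ along
its orbit until the largest ratio of this quantity to length in $Y$ is roughly a prescribed power of
$L$.
\item Since the ratio is large, the edges of $Y$ map over certain long legal test segments.
\item We fold $Y$ towards $X$ and stop just before the test segments are cut into short pieces. The
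tree we reach has small co-volume and has an edge $\eta$ containing a long legal segment.
\item Since the ratio is not too large, the edges of $Y$ cross $\eta$ only $L^C$ times.
\item By irreducibility, crossings of $\eta$ by $2n+1$ successive iterates of an element control its
length in $X$.
\end{enumerate}
Locating a tree along an axis by the appearance of long legal segments is an idea from~\cite{AK,BF},
which builds on~\cite{BFH}. Handel and Mosher~\cite{HMIII} obtain constants depending only on the
rank from filling properties of iterated edges, in the free splitting complex. Our argument never
uses the repelling lamination or Nielsen paths, which is why it needs no case distinction according
to the type of $\phi$ once $\lambda(\phi)>1$. For $\lambda(\phi)=1$ we use a version of Whitehead's
cut vertex argument~\cite{St}.

\medskip
The sections are arranged as follows.
\begin{itemize}
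\item Section~\ref{s2} fixes notation and collects tools about maps between trees.
\item Section~\ref{s3} gives the form in which irreducibility is used.
\item Sections~\ref{s4} and~\ref{s5} prove the key estimate for $\lambda(\phi)>1$ and for
$\lambda(\phi)=1$.
\item Section~\ref{s6} deduces Theorem~\ref{main}, and Section~\ref{s7} proves Theorem~\ref{count}.
\item Section~\ref{s8} contains the applications.
\end{itemize}

\section{Terminology and Preliminaries}\label{s2}

\subsection{Relative outer space and stretching factors}
Throughout, $G=G_1*\dots*G_k*F_r$, where the $G_i$ are arbitrary non-trivial groups, $\G$ is the
corresponding free factor system, and $n=\rank(\G)=k+r\geq2$. The space $\O(\G)$ consists of the
minimal metric simplicial $G$-trees with trivial edge stabilisers whose non-trivial vertex
stabilisers are the conjugates of the $G_i$. A point is \emph{free} if its stabiliser is trivial.
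Unless we explicitly subdivide, the vertices are the points which are non-free or have valence at
least three. There are then at most
$$E=3n$$
orbits of edges, and $G$ acts freely on edges. The sum of the lengths of the orbits of edges is the
co-volume $\vol$. Varying these lengths, we obtain an open simplex of $\O(\G)$. We write $Y^c$ for $Y$
with all edges of length one.

\emph{The letter $C$ denotes a constant which depends only on $n$ and may change at each occurrence.}
When $x\geq2^{1/E}$, we absorb multiplicative constants into $x^C$.

An element $\gamma\in G$ is \emph{hyperbolic} if it fixes no point in the trees of $\O(\G)$. It then
has an axis in $Y$, and a translation length $\ell_Y(\gamma)$. We put
$|\gamma|_Y=\ell_{Y^c}(\gamma)$. To count \emph{per period} on an axis means to count modulo
$\langle\gamma\rangle$. The group $\Aut(\G)$ of automorphisms which permute the conjugacy classes of
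the $G_i$ acts on the right, through its outer quotient $\Out(\G)$, by
$\ell_{Y\phi}(\gamma)=\ell_Y(\phi(\gamma))$. It preserves
$$\Lambda(Y,X)=\sup_{\gamma\text{ hyperbolic}}\ell_X(\gamma)/\ell_Y(\gamma).$$
The functions $d$ and $\lambda_\phi$ make sense on $\O(\G)$ and are scale invariant. We write
$\Min(\phi)$ for the set of points of $\O(\G)$ with $\lambda_\phi=\lambda(\phi)$. All maps between
trees are Lipschitz.

\begin{thm}[\cite{FM,Hor}; see {\cite[Section 2]{FMS3}}]\label{facts}
Let $X,Y\in\O(\G)$.
\begin{enumerate}
\item Some equivariant map $Y\to X$, linear on edges, has Lipschitz constant $\Lambda(Y,X)$. If
$X,Y\in\O_1(\G)$, then $\Lambda(Y,X)\geq1$, with equality only when $X=Y$.
\item The supremum defining $\Lambda(Y,X)$ is attained on a finite set of \emph{candidates}, which
depends only on the simplex of $Y$. Each candidate satisfies $|\gamma|_Y\leq2E$.
\item (Bounded cancellation.) If $h:Y\to X$ is equivariant and $y\in[y_1,y_2]$, then $h(y)$ is within
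$\Lip(h)\vol(Y)$ of $[h(y_1),h(y_2)]$.
\end{enumerate}
\end{thm}

By (3), $h$ maps the axis of $\gamma$ in $Y$ into the $\Lip(h)\vol(Y)$-neighbourhood of its axis in
$X$.

\subsection{Free factor systems and train tracks}
All free factor systems $\F$ will be relative to $\G$. That is, $\F$ is the set of conjugacy classes
of non-trivial vertex stabilisers of a minimal co-compact $G$-tree with trivial edge stabilisers, in
which every $G_i$ fixes a point. It is \emph{proper} if it is not $\{[G]\}$. It \emph{carries} the
elements of its members, and systems are ordered by containment of members up to conjugacy. We use
two standard consequences of the Kurosh theorem; see \cite[Section 2]{HMI}.
\begin{itemize}
\item Two systems have a greatest lower bound $\F\wedge\F'$, which carries the elements carried by
both.
\item The complexity $c(\F)=\sum_{[A]\in\F}(2\rank(A)-1)\in\{0,\dots,2n-1\}$ is strictly increasing
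and $\Out(\G)$-invariant. Here $\rank(A)$ is the rank of the splitting induced on $A$ by $\G$.
\end{itemize}
In particular, $\phi(\F)\leq\F$ implies $\phi(\F)=\F$.

A \emph{subforest} $B$ of $Y\in\O(\G)$ is a union of finitely many orbits of closed segments.
Collapsing its components defines a system $\F(B)$. This system is proper if and only if $B\neq Y$,
and it carries a hyperbolic element if and only if $B$ contains its axis.

The class $[\phi]$ is \emph{$\G$-irreducible} if $\G$ is the only proper $\phi$-invariant system. A
map $f:Y\to Y$ \emph{represents} $\phi$ if $f(ay)=\phi(a)f(y)$ for all $a\in G$ and $y\in Y$.

\begin{thm}[\cite{FM}; see {\cite[Sections 2.7 and 2.11]{FMS3}}]\label{tt}
Let $[\phi]$ be irreducible and $\lambda=\lambda(\phi)$. Every $Y\in\Min(\phi)$ supports a
\emph{train track map}: a map $f$ representing $\phi$ such that each $f^j$ restricts on each edge to
a homothety of ratio $\lambda^j$. Moreover, there is a point of $\Min(\phi)$ with a train track map
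that sends vertices to vertices.
\end{thm}

A segment or line is \emph{legal} if all iterates of $f$ are injective on it. This is a local
condition, and it is preserved by $f$.

\subsection{Return segments and break points}
A \emph{direction} is an oriented edge, based at its initial vertex. A \emph{turn} is a pair of
distinct directions based at the same vertex.

An edge path $\rho$ without backtracking is a \emph{return segment} for $a\neq1$ if its first and last
edges, oriented along $\rho$, are $\e$ and $a\e$. Then $a$ is hyperbolic and its axis is the union of
the $\langle a\rangle$-translates of $\rho$. Every turn crossed by this axis is a translate of a turn
crossed by $\rho$. Any segment which contains more than $2E$ edges contains a return segment.

Let $u:Z\to X$ be equivariant, and cut the axis of $\gamma$ in $Z$ into $p$ pieces per period. The
images of the pieces cover the axis of $\gamma$ in $X$, and each meets it in a segment or not at all.
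The endpoints of these segments are the \emph{break points}. There are at most $2p$ per period. A
segment of the axis with no break point in its interior lies in the image of a single piece.

\begin{lem}\label{pigeon}
For $1\leq i\leq p$, let $u_i:Z_i\to X$ be an equivariant map between trees of $\O(\G)$. Let
$B_i\subseteq Z_i$ be a subforest which contains at most $m$ orbits of preimages of midpoints of
edges, and let $B_i'$ be a component of $B_i$. If $\bigcap_iu_i(B'_i)$ contains a segment with more
than $2m^p$ edges, then some hyperbolic element stabilises every $B_i'$.
\end{lem}
\begin{proof}
For each edge of the segment choose a preimage of its midpoint in each $B_i'$. Label the edge by the
orbits of these $p$ points, and by whether it is crossed in accordance with a fixed invariant
orientation of $X$. Two edges have the same label. For each $i$, some $a_i\in G$ takes the first
chosen preimage to the second, and so stabilises $B'_i$. Every $a_i$ takes the first edge to the
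second, so the $a_i$ are all equal. This element is hyperbolic, since it respects the orientation of
the segment.
\end{proof}

\subsection{Folding}
\begin{lem}\label{tight}
Let $X,Y\in\O(\G)$. There are a tree $Y'\in\O(\G)$, obtained from $Y$ by changing edge lengths
(possibly to zero), and an equivariant map $h:Y'\to X$, such that:
\begin{enumerate}
\item $|\gamma|_{Y'}\leq|\gamma|_Y\leq C|\gamma|_{Y'}$ for all $\gamma$;
\item every edge of $Y'$ lies on an axis which $h$ embeds isometrically, and which belongs to an
element $\gamma$ with $|\gamma|_Y\leq C$.
\end{enumerate}
\end{lem}
\begin{proof}
Among the assignments of non-negative lengths to the orbits of edges of $Y$ whose length function is
at least $\ell_X$, choose one of least co-volume. Call the resulting tree $Y'$. Hyperbolic elements
have positive length in $Y'$, so $Y'\in\O(\G)$ and the collapsed subforest contains no return
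segment. Its segments therefore have at most $2E$ edges, which gives (1).

Every orbit of edges of $Y'$ is crossed by a candidate with $\ell_{Y'}(\gamma)=\ell_X(\gamma)$, since
otherwise we could shorten it, by Theorem~\ref{facts}(2). A $1$-Lipschitz equivariant map
$h:Y'\to X$ is isometric on the axis of such a candidate.
\end{proof}

We call the images under $h$ of the edges of $Y'$ \emph{strands}. After subdividing both trees, $h$
is simplicial and factors as a sequence of Stallings folds
\begin{equation}\label{folds}
Y'=Z_0\to Z_1\to\dots\to Z_l=X.
\end{equation}
Each fold equivariantly identifies two subdivided edges with a common vertex. These edges lie in
different orbits, because $G$ acts freely on the edges of $X$. By (2), each $Z_i$ is a union of axes
that embed isometrically in $X$. Hence, forgetting the subdivision, $Z_i\in\O(\G)$ and the map
$Z_i\to X$ is isometric on each edge.

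\subsection{Quasi-symmetry}
The next lemma is essentially due to Handel and Mosher~\cite{HMexp} and to Algom-Kfir and
Bestvina~\cite{AKB} for free groups, and to Syrigos~\cite{Syr} for free products. We give a proof
because the exponent must depend only on $n$. As in~\cite{AKB}, we use a potential function.

\begin{lem}\label{qs}
If $\Lambda(Y^c,X^c)\leq K$ with $K\geq2$, then $\Lambda(X^c,Y^c)\leq K^C$.
\end{lem}
\begin{proof}
Assume $X=X^c$, and take $Y'$ from Lemma~\ref{tight}. Then $\vol(Y')\leq CK$. Hyperbolic elements
have length at least $1$ in $Y'$, so testing on candidates gives
$|\gamma|_{Y'}\leq2E\,\ell_{Y'}(\gamma)$ for all $\gamma$. It is thus enough to show that
$\ell_{Y'}\leq K^C\ell_X$.

Perform the folds~\eqref{folds} continuously, at unit speed. We get trees $Z(t)$ with length
functions $\ell_t$. For $c(\G)<j\leq2n-1$, let $v_j(t)$ be the least co-volume of a subforest
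$B\subseteq Z(t)$ with $c(\F(B))\geq j$. It is attained by a union of edges, and
$1\leq v_j(t)\leq CK$. Taking images of subforests shows that $v_j$ is non-increasing.

Fix $\gamma$ and a time $t$ in the interior of a fold. Let $\tau$ be the turn being folded. The
derivative of $\ell_t(\gamma)$ is $-2$ times the number of crossings of the orbit of $\tau$ per
period. Suppose that this number is positive. Let $a$ be a shortest element whose axis crosses
$\tau$, and put $m=\ell_t(a)$. Two crossings in the same sense are at least $m$ apart, so
$$-\tfrac{d}{dt}\log\ell_t(\gamma)\leq4/m.$$

For some $0\leq i\leq E$, no edge of $Z(t)$ has length in $(E^im,E^{i+1}m]$. Let $B$ be the union of
the edges of length at most $E^im$. It contains the axis of $a$, so $j=c(\F(B))>c(\G)$, and
$v_j(t)\leq E^{i+1}m$. A union of edges $B^*$ realising $v_j(t)$ must lie in $B$. Comparing
complexities gives $\F(B^*)=\F(B)$. So $B^*$ contains the axis of $a$, and with it both sides of
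$\tau$. Therefore $v_j(t+\delta)\leq v_j(t)-\delta$ for small $\delta>0$. For almost every $t$, we
obtain
$$-\tfrac{d}{dt}\log\ell_t(\gamma)\leq4E^{E+1}\sum_j-\tfrac{d}{dt}\log v_j(t).$$
The function $\ell_t(\gamma)$ is continuous and piecewise linear, and the $v_j$ are monotone.
Integrating gives $\log(\ell_{Y'}(\gamma)/\ell_X(\gamma))\leq C\log K$.
\end{proof}

\section{Boundedly many iterates of a hyperbolic element fill}\label{s3}

In this section $[\phi]$ is $\G$-irreducible.

\subsection{Free factor systems and thickness}
\begin{lem}\label{chain}
If $\gamma$ is hyperbolic, then no proper free factor system carries all of
$\gamma,\phi(\gamma),\dots,\phi^{2n}(\gamma)$.
\end{lem}
\begin{proof}
Suppose that $\F$ does. The systems $\F_i=\F\wedge\phi^{-1}(\F)\wedge\dots\wedge\phi^{-i}(\F)$, for
$0\leq i\leq2n$, are proper, carry $\gamma$, and decrease. There are only $2n$ possible complexities,
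so $\F_i=\F_{i+1}$ for some $i$. Then $\F_i\leq\phi^{-1}(\F_i)$, so $\F_i$ is invariant. Thus
$\F_i=\G$, which carries no hyperbolic element.
\end{proof}

\begin{cor}\label{thick}
Let $Y\in\O_1(\G)$ with $\lambda_\phi(Y)\leq L$ and $L\geq2$. Then $\ell_Y(\gamma)\geq L^{-C}$ for
all hyperbolic $\gamma$. Moreover $d(Y,Y^c)\leq C\log L$ and $\lambda_\phi(Y^c)\leq L^C$.
\end{cor}
\begin{proof}
By Lemma~\ref{chain}, the translates of the axes of $\gamma,\dots,\phi^{2n}(\gamma)$ cover $Y$. Hence
$1\leq(2n+1)L^{2n}\ell_Y(\gamma)$. Testing on candidates gives $\Lambda(Y,Y^c)\leq L^C$, while
$\Lambda(Y^c,Y)\leq1$.
\end{proof}

\subsection{Whitehead graphs}
A \emph{Whitehead graph} in $Y\in\O(\G)$ is a $G$-invariant set $W$ of turns, viewed as a graph whose
vertices are the directions of $Y$. A set of directions is \emph{sparse} if it contains at most one
direction from each orbit. It then has at most $2E$ elements and is disjoint from its other
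translates. A component of $W$ is sparse exactly when its stabiliser is trivial.

\begin{defn}
We say that $W$ \emph{fills} if each sparse component consists of all the directions at some vertex.
Equivalently, $W$ is connected at each free vertex, and at each non-free vertex all its components
have non-trivial stabiliser.
\end{defn}

\begin{lem}\label{fills}
Let $\gamma$ be hyperbolic. A Whitehead graph which contains the turns crossed by the axes of
$\gamma,\phi(\gamma),\dots,\phi^{2n}(\gamma)$ fills.
\end{lem}
\begin{proof}
Suppose that $D$ is a sparse component at $v$ which omits some direction at $v$. Equivariantly detach
$D$ from $v$, and attach it to a new vertex joined to $v$ by a new edge. The resulting tree is
co-compact and has no leaves, so it is minimal and defines a point of $\O(\G)$. The given axes avoid
the new edges, contrary to Lemma~\ref{chain}.
\end{proof}

\section{Points of small displacement: exponential growth}\label{s4}

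Let $[\phi]$ be irreducible with $\lambda=\lambda(\phi)>1$. Fix $X\in\Min(\phi)$ with a train track
map $f$ that sends vertices to vertices. Scale $X$ so that its shortest edge has length $1$.

\subsection{Protected points}
\begin{lem}\label{pf}
For any edges $e,e'$ of $X$, there is $j<E$ such that $f^j(e)$ contains a translate of $e'$. All
edges have length at most $\lambda^E$, and $\lambda^E\geq2$.
\end{lem}
\begin{proof}
The translates of the $f^j(e)$, for $j\geq0$, form an $f$-invariant subforest $B$. It contains return
segments, so $\F(B)$ is an invariant system other than $\G$. Thus $B=X$. The transition matrix of $f$
is therefore irreducible, and it has at most $E$ rows. This gives the first claim. Taking $e$
shortest gives the second. The image of a longest edge has at least two edges, hence so does $f^E(e)$
for every $e$. Taking $e$ shortest again gives the third.
\end{proof}

\begin{defn}
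Let $Y\in\Min(\phi)$ have a train track map $f_Y$, and put
$R_Y=\lambda\vol(Y)/(\lambda-1)$. A point of a line in $Y$ is \emph{protected} if the segment of
radius $R_Y$ around it in the line is legal. An edge is protected if all its points are.
\end{defn}

Note that $R_Y\leq C\vol(Y)$, because $\lambda\geq2^{1/E}$. The following is the usual survival of
long legal segments~\cite{BFH}.

\begin{lem}\label{protect}
The map $f_Y$ is injective on the protected points of the axis of $\gamma$, and takes them to
protected points of the axis of $\phi(\gamma)$.
\end{lem}
\begin{proof}
Put $\beta=\lambda\vol(Y)$, a bounded cancellation constant for $f_Y$. The segment of radius $R_Y$
around a protected point $x$ is mapped to a legal segment of radius $\lambda R_Y=R_Y+\beta$. The ends
of the latter are within $\beta$ of the axis of $\phi(\gamma)$, so $f_Y(x)$ is a protected point of
that axis. If another point $x'$ of the axis of $\gamma$ had the same image, then $[x,x']$ would
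contain an end of the first segment. Its image is at distance more than $\beta$ from $f_Y(x)$,
contrary to bounded cancellation.
\end{proof}

Let $w(\gamma)$ be the total length, per period, of the protected edges on the axis of $\gamma$ in
$X$. Then
\begin{equation}\label{w}
w(\gamma)\leq\ell_X(\gamma)\qquad\text{and}\qquad w(\phi(\gamma))\geq\lambda w(\gamma).
\end{equation}

\subsection{Test segments}\label{test}
For some $j\leq C$, the image under $f^j$ of an edge has more than $2E$ edges. It contains a return
segment $\rho$ for some element $g$, with first edge $\e$ and last edge $g\e$. The axis of $g$ is
legal and $\ell_X(g)\leq\lambda^C$. Put
$$\kappa=2R_X+2\lambda^E,\qquad m=2E(\kappa+1).$$
Both numbers are at most $\lambda^C$. A legal segment of length $\kappa$ contains an edge which is
protected in every line through that segment.

Choose $j_0\leq C$ such that $f^{j_0}(\e)$ has more than $2m^2$ edges. The \emph{test segments} are
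$$\rho_i=f^{j_0+i}(\rho),\qquad 0\leq i\leq2n.$$
They are legal and longer than $\kappa$. By Lemma~\ref{pf} there is $b_0\leq C$ such that, for every
edge $e$ and every $i$, some $f^b(e)$ with $0\leq b\leq b_0$ contains a translate of $\rho_i$.

\begin{lem}\label{small}
Let $Z\in\O(\G)$, and let $u:Z\to X$ be equivariant and isometric on edges. Suppose that $u$ maps
segments $\sigma_0,\dots,\sigma_{2n}$ isometrically onto $\rho_0,\dots,\rho_{2n}$. If no $\sigma_i$
meets an edge of $Z$ in a segment of length at least $\kappa$, then $\vol(Z)\leq2E\kappa$.
\end{lem}
\begin{proof}
Let $B$ be the union of the translates of the $\sigma_i$. No $\sigma_i$ fits inside an edge, so $B$
meets each edge in at most two segments, each shorter than $\kappa$. Hence $B$ has co-volume at most
$2E\kappa$, and contains at most $m$ orbits of preimages of midpoints.

Let $B'$ be the component containing $\sigma_i$, and put $g_i=\phi^{j_0+i}(g)$. The segment
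$f^{j_0+i}(g\e)$ lies in $\rho_i\cap g_i\rho_i$, hence in $u(B')\cap u(g_iB')$. By
Lemma~\ref{pigeon}, some hyperbolic element stabilises both $B'$ and $g_iB'$. Its axis lies in both,
so $g_iB'=B'$. Thus $\F(B)$ carries $g_0,\dots,g_{2n}$, and $B=Z$ by Lemma~\ref{chain}.
\end{proof}

\subsection{The key estimate}
\begin{prop}\label{keyexp}
If $\lambda_\phi(Y^c)\leq L$ with $L\geq2$, then $\Lambda(Y^c\phi^t,X)\leq L^C$ for some $t\in\Z$.
\end{prop}
\begin{proof}
Note that $L\geq\lambda$, and that $|\phi(\gamma)|_Y\leq L|\gamma|_Y$ for all $\gamma$.

\medskip\noindent\emph{Step 1: choosing the translate.}
Put $\omega(Y)=\sup_\gamma w(\gamma)/|\gamma|_Y$, over hyperbolic $\gamma$. It is finite
by~\eqref{w}, and positive because $w(g)>0$. Since
$\omega(Y\phi^{-1})=\sup_\gamma w(\phi(\gamma))/|\gamma|_Y$, we have
$$\lambda\,\omega(Y)\leq\omega(Y\phi^{-1})\leq L\,\omega(Y).$$
The same holds at every point of the $\langle\phi\rangle$-orbit of $Y$. Replacing $Y$ by a point of
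this orbit, we may therefore assume that
\begin{equation}\label{window}
K<\omega(Y)\leq KL,\qquad\text{where } K=2E\lambda^EL^{b_0}\leq L^C.
\end{equation}
Take $h:Y'\to X$ from Lemma~\ref{tight}.

\medskip\noindent\emph{Step 2: every test segment lies in a strand.}
Choose $\gamma$ with $w(\gamma)>K|\gamma|_Y$. Some orbit of edges provides more than
$2L^{b_0}|\gamma|_Y$ protected edges per period of its axis in $X$. Fix $i$. By
Lemma~\ref{protect}, there is $b\leq b_0$ such that the axis of $\phi^b(\gamma)$ contains more than
$2L^{b_0}|\gamma|_Y$ translates of $\rho_i$ per period, with disjoint interiors. The strands cover
this axis with at most $2|\phi^b(\gamma)|_{Y'}\leq2L^{b_0}|\gamma|_Y$ break points per period. So
some translate of $\rho_i$ lies in a strand, and hence so does $\rho_i$.

\medskip\noindent\emph{Step 3: stopping the folds.}
By Step 2, each $\rho_i$ is the isometric image of a segment $\sigma_i$ inside an edge of $Y'$. Follow
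these segments along the folds~\eqref{folds}. In $Z_0$, one of them meets an edge in length at least
$\kappa$. In $Z_l=X$ none does, as $\kappa>\lambda^E$. Let $Z$ be the last tree of the sequence in
which one of them does, let $\eta$ be the edge in question, and let $u:Z\to X$ be the induced map.
Lemma~\ref{small} applies to the next tree, and one fold lowers the co-volume by at most $\lambda^E$.
Thus
$$\vol(Z)\leq2E\kappa+\lambda^E\leq\lambda^C,$$
and $u(\eta)$ contains a legal segment of length $\kappa$. Let $s(\gamma)$ be the number of
translates of $\eta$, per period, on the axis of $\gamma$ in $Z$.

\medskip\noindent\emph{Step 4: $s(\gamma)\leq L^C|\gamma|_Y$ for all hyperbolic $\gamma$.}
First let $\gamma$ be one of the elements in Lemma~\ref{tight}(2). Its axis in $Z$ is mapped
isometrically onto its axis in $X$, so each translate of $\eta$ on it contributes its own protected
edge. By~\eqref{window},
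$$s(\gamma)\leq w(\gamma)\leq KL|\gamma|_Y\leq L^C.$$
Every edge of $Y'$ lies in one period of such an axis. So its image in $Z$ meets the interiors of at
most $L^C$ translates of $\eta$. For arbitrary $\gamma$, the axis in $Z$ is covered by the images of
the edges of the axis in $Y'$. The claim follows.

\medskip\noindent\emph{Step 5: for all hyperbolic $\gamma$,}
\begin{equation}\label{control}
\ell_X(\phi^{2n}(\gamma))\leq\lambda^C\sum_{j=0}^{2n}s(\phi^j(\gamma)).
\end{equation}
Let $B\subsetneq Z$ be the complement of the interiors of the translates of $\eta$. For
$0\leq j\leq2n$, the map
$$u_j=f^{2n-j}\circ u:Z\phi^j\to X\phi^{2n}$$
is equivariant. Since $\vol(Z)\leq\lambda^C$, there are at most $\lambda^C$ orbits of preimages of
midpoints under $u_j$, and $u_j(\eta)$ has diameter at most $\lambda^C$.

Cut the axis of $\gamma$ in $Z\phi^j$ into translates of $\eta$ and the segments of $B$ between them.
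This gives at most $4s(\phi^j(\gamma))$ break points per period on the axis of $\gamma$ in
$X\phi^{2n}$. (If $s(\phi^j(\gamma))=0$, that whole axis lies in the image of one component of $B$.)
Consider a segment $I$ of this axis with no break point, for any $j$, in its interior.

If $I$ lies in the image of a translate of $\eta$ under some $u_j$, then its length is at most
$\lambda^C$. Otherwise, for each $j$, it lies in the image under $u_j$ of a component of $B$. If it
had more than $2(\lambda^C)^{2n+1}$ edges, Lemma~\ref{pigeon} would give a hyperbolic element $a$
such that $\F(B)$ carries $\phi^j(a)$ for all $0\leq j\leq2n$. This contradicts Lemma~\ref{chain}.
So $I$ has length at most $\lambda^C$ in both cases, which proves~\eqref{control}.

\medskip
Finally, Steps 4 and 5 give
$$\ell_X(\phi^{2n}(\gamma))\leq L^C\sum_{j=0}^{2n}|\phi^j(\gamma)|_Y\leq L^C|\gamma|_Y.$$
That is, $\Lambda(Y^c\phi^{-2n},X)\leq L^C$.
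\end{proof}

\section{Points of small displacement: growth rate one}\label{s5}

Let $[\phi]$ be irreducible with $\lambda(\phi)=1$. By Theorems~\ref{facts}(1) and~\ref{tt}, $\phi$
is represented by an isometry $f$ of some $X\in\O(\G)$. Collapse a maximal proper $f$-invariant union
of orbits of edges. By irreducibility, the result is still in $\O(\G)$. So we may assume that $f$
permutes the orbits of edges transitively, and that $X=X^c$.

\subsection{Pockets}
\begin{defn}
Let $W$ be a Whitehead graph in $X$. A \emph{pocket} of $W$ is a pair $(e,D)$, where $e$ is a
direction at a vertex $v$, called the \emph{apex}, and $D$ is a non-empty set of other directions at
$v$, such that:
\begin{itemize}
\item $D\cup\{e\}$ is sparse and omits some direction at $v$;
\item every neighbour in $W$ of an element of $D$ belongs to $D\cup\{e\}$.
\end{itemize}
A pocket is \emph{minimal} if $|D|$ is as small as possible among all pockets of $W$.
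\end{defn}

A pocket of $W$ is also a pocket of every smaller Whitehead graph.

\begin{lem}\label{nested}
Suppose that $W$ fills, and let $(e,D)$ and $(e',D')$ be minimal pockets. Then $e'\notin D$. If $D$
meets $D'$, the two pockets are equal.
\end{lem}
\begin{proof}
By minimality $D$ is connected, so it is a component of $W\setminus\{e\}$. It is adjacent to $e$
because $W$ fills. The same holds for $D'$ and $e'$.

Suppose that $e'\in D$. If $e\notin D'$, then the connected set $D'\cup\{e'\}$ avoids $e$ and so lies
in $D$, although $|D'|=|D|$. Hence $e\in D'$, and $U=D\cup D'$ is a component of $W$, at some vertex
$v$.

If $v$ is free, then $U$ contains all directions at $v$. The set $D''=U\setminus(D\cup\{e\})$ is
non-empty and lies in $D'\setminus\{e\}$, so $(e,D'')$ is a smaller pocket. If $v$ is non-free, then
some $a\neq1$ stabilises $U$. The set $a(D\cup\{e\})$ is disjoint from $D$ and so lies in $D'$, giving
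$|D'|>|D|$. Both cases are impossible, so $e'\notin D$. By symmetry, $e\notin D'$.

If $D$ meets $D'$, connectedness now gives $D=D'$. The apex is the only neighbour of this set outside
it, so $e=e'$.
\end{proof}

For hyperbolic $\gamma$, let $W_p(\gamma)$ be the Whitehead graph of the turns crossed by the axes of
the conjugates of $\phi^j(\gamma)$, for $|j|\leq p$.

\begin{lem}\label{nopocket}
For $N=n+4E^2$, the graph $W_N(\gamma)$ has no pocket.
\end{lem}
\begin{proof}
Write $W_p=W_p(\gamma)$, and suppose that $W_N$ has a pocket. For $n\leq p\leq N$, the graph $W_p$
fills, by Lemma~\ref{fills}. The size of its minimal pockets is non-decreasing in $p$ and lies
between $1$ and $2E$. So there is $p$, with $n\leq p\leq N-2E$, for which this size is the same for
$W_p$ and $W_{p+2E}$.

Let $(e,D)$ be a minimal pocket of $W_{p+2E}$. For $0\leq i\leq2E$ we have
$W_p\subseteq f^i(W_{p+2E})$. Therefore the $G$-translates of the pairs $(f^i(e),f^i(D))$ form a
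family $\P$ of minimal pockets of $W_p$.

The map $f$ permutes the orbits of directions in at most two cycles, those of $e$ and of its reverse
$\bar e$. Call a direction \emph{positive} if its orbit is in the cycle of $e$. Every positive
direction is the apex of a member of $\P$. By Lemma~\ref{nested}, no element of $D$ is positive. So
there are two cycles, exchanged by reversal, and every non-positive direction lies in a member of
$\P$. This member is unique, again by Lemma~\ref{nested}.

For a positive direction $x$, let $x^+$ be the apex of the member of $\P$ which contains $\bar x$.
The map $x\mapsto x^+$ is an equivariant surjection of the set of positive directions to itself. As
$G$ acts freely on this set with finitely many orbits, the map is a bijection. Hence $|D|=1$, and the
only neighbour of $\bar x$ in $W_p$ is $x^+$.

Orient one of the axes defining $W_p$ so that it crosses a positive direction $x$. It must continue
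with $x^+$, then $(x^+)^+$, and so on. By periodicity, all its turns have the form
$\{\bar y,y^+\}$. These pairs are therefore the components of $W_p$. In particular $D\cup\{e\}$ is a
sparse component which omits a direction at its vertex. This is impossible, since $W_p$ fills.
\end{proof}

\subsection{The key estimate}
\begin{prop}\label{keyone}
If $\lambda_\phi(Y^c)\leq L$ with $L\geq2$, then $\Lambda(Y^c,X)\leq L^C$.
\end{prop}
\begin{proof}
Take $h:Y'\to X$ from Lemma~\ref{tight}. If $h$ is an isometry, we are done. Otherwise, let $W$ be
the Whitehead graph of the turns crossed by strands. We first show that $W$ has a pocket.

The last fold in~\eqref{folds} identifies two subdivided edges $[z,z_1]$ and $[z,z_2]$ of $Z_{l-1}$.
The points $z_1,z_2$ lie in different orbits. Indeed, an element taking $z_1$ to $z_2$ would fix a
point of $X$, hence a point of $Z_{l-1}$. It would then fix $z$, and so fix an edge of $X$. Also, one
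of the two points, say $z_2$, is free, since otherwise a hyperbolic element would fix their common
image.

Let $e$ be the image of the direction $[z_2,z]$, and let $D$ be the set of images of the other
directions at $z_2$. From the description of the fold, $D\cup\{e\}$ is sparse, and all preimages of
elements of $D$ are based at $z_2$. Since $Z_{l-1}$ has no leaves, $D$ is non-empty and $D\cup\{e\}$
omits the image of some direction at $z_1$. Every turn of $W$ lifts to a turn of $Z_{l-1}$. So
$(e,D)$ is a pocket of $W$.

Let $N$ be as in Lemma~\ref{nopocket}, and suppose that
$$\ell_X(\gamma)>2(2E+2)(2N+1)L^{2N}|\gamma|_Y$$
for some $\gamma$. For $0\leq j\leq2N$, the strands cover the axis of $\phi^j(\gamma)$ with at most
$2L^j|\gamma|_Y$ break points per period. Pull these points back to the axis of $\gamma$ by the
isometry $f^{j}$. We find a segment $\sigma$ of length more than $2E+2$ such that $f^j(\sigma)$ lies
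in a strand for every $0\leq j\leq2N$. It contains a return segment for some element $a$. Then
$W_N(\phi^N(a))\subseteq W$, so $W_N(\phi^N(a))$ has a pocket, contrary to Lemma~\ref{nopocket}.
\end{proof}

\section{Uniform co-boundedness of the sublevel sets}\label{s6}

\subsection{Irreducible automorphisms}
\Main
\begin{proof}
Let $X_0$ be the tree fixed in Section~\ref{s4} or in Section~\ref{s5}, according to the value of
$\lambda(\phi)$. Its edges have length at least one. Put $L=2\lambda_\phi(Y)$. By
Corollary~\ref{thick}, $d(Y,Y^c)\leq C\log L$ and $\lambda_\phi(Y^c)\leq L^C$. By
Proposition~\ref{keyexp} or~\ref{keyone}, there is $t$ with $\Lambda(Y^c\phi^t,X_0^c)\leq L^C$.
Lemma~\ref{qs} bounds the opposite stretching factor, and so
$$d(Y\phi^t,X_0^c)\leq C\log(2\lambda_\phi(Y)).$$
The same argument applies to $X$. The triangle inequality and the invariance of $d$ complete the
proof.
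\end{proof}

\subsection{Reducible automorphisms}
\begin{prop}\label{converse}
If $[\phi]\in\Out(\G)$ is reducible, then some sublevel set of $\lambda_\phi$ in $\O_1(\G)$ is
unbounded modulo $\langle\phi\rangle$.
\end{prop}
\begin{proof}
Let $\F\neq\G$ be a proper invariant system. Choose $Y\in\O(\G)$ with a subforest $B$, made of edges,
such that $\F(B)=\F$. Let $S$ be the tree obtained by collapsing $B$. The trees $S$ and $S\phi$ have
the same vertex stabilisers, so $\ell_{S\phi}\leq L\ell_S$ for some $L\geq\lambda_\phi(Y)$.

For $\delta>0$, the function $\ell_S+\delta\ell_Y$ is the length function of a point $Y_\delta$ in
the simplex of $Y$, and $\lambda_\phi(Y_\delta)\leq L$. As $\delta\to0$, the co-volume of $Y_\delta$
stays bounded below, while the length of a hyperbolic element carried by $\F$ tends to zero. But
hyperbolic lengths are bounded below on any bounded neighbourhood of an orbit in $\O_1(\G)$.
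\end{proof}

\section{The number of simplices of the Min-Set}\label{s7}

We return to the setting of Section~\ref{s4}, and keep $\lambda$, $X$, $f$ and the element $g$ of
Section~\ref{test}. We will describe each simplex which meets $\Min(\phi)$ by boundedly many elements
of one finite subset of $G$.

\subsection{Train track points without short edges}
\begin{lem}\label{liouville}
A simplex which meets $\Min(\phi)$ contains a point of $\Min_1(\phi)$ all of whose edges have length
at least $\lambda^{-C}$.
\end{lem}
\begin{proof}
Use the edge lengths $y=(y_i)$ as coordinates on the simplex. Let $P$ be the polytope given by
$$y_i\geq0,\qquad\sum_i y_i=1,\qquad\ell_y(\phi(\gamma))\leq\lambda\,\ell_y(\gamma)
\quad\text{for all candidates }\gamma.$$
The points of $P$ with positive coordinates are exactly the points of $\Min_1(\phi)$ in the simplex.
By Corollary~\ref{thick}, the coefficients of these inequalities have the form $\alpha+\beta\lambda$,
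with integers $|\alpha|,|\beta|\leq\lambda^C$.

The number $\lambda$ is the Perron--Frobenius eigenvalue of the transition matrix of $f$. So it is an
algebraic integer of degree at most $E$, whose conjugates have modulus at most $\lambda$. By Cramer's
rule, each coordinate of a vertex of $P$ is a quotient of two elements of $\Z[\lambda]$ whose
conjugates have modulus at most $\lambda^C$. A non-zero algebraic integer has norm of modulus at
least one. Hence each non-zero coordinate of a vertex is at least $\lambda^{-C}$. For each $i$, choose
a vertex with $y_i>0$, and take the average of the chosen vertices.
\end{proof}

\subsection{Encoding a simplex}
Fix representatives of the orbits of edges of $X$. For an integer $M$, let $\Sigma_M$ be the set of
$a\in G$ with the following property: for some representatives $\e_1,\e_2$, the edges $\e_1$ and
$a\e_2$ are at distance at most $\lambda^M$, and both lie on the axis of a conjugate of $\phi^j(g)$,
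for some $0\leq j\leq M$.

This set is closed under inversion. The axis of $\phi^j(g)$ has at most $\lambda^{j+C}$ edges per
period, so at most that many of its translates pass through a given edge. Each of them has at most
$2\lambda^M+3$ edges within distance $\lambda^M$ of that edge. Hence $|\Sigma_M|\leq\lambda^C$
whenever $M\leq C$.

\begin{prop}\label{encode}
There is $M=M(n)$ such that every $\langle\phi\rangle$-orbit of simplices meeting $\Min(\phi)$
contains a simplex $\Delta$ with the following property. For suitable representatives
$e_1,\dots,e_p$ of the orbits of edges of the tree underlying $\Delta$, the turns between edges
$ae_i$ and $a'e_{i'}$ with $a^{-1}a'\in\Sigma_M$ form a filling Whitehead graph.
\end{prop}
\begin{proof}
Take $Y$ from Lemma~\ref{liouville}, with a train track map $f_Y$. Its edges have lengths between
$\lambda^{-C}$ and $1$. By Theorem~\ref{main}, after translating $Y$ by a power of $\phi$, both
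$\Lambda(X,Y)$ and $\Lambda(Y,X)$ are at most $\lambda^C$. Fix an equivariant map $h:Y\to X$ with
$\Lip(h)\leq\lambda^C$.

\medskip\noindent\emph{Step 1: assigning an edge of $X$ to each edge of $Y$.}
Let $e$ be an edge of $Y$. The segment $f_Y^N(e)$ has length at least $\lambda^{N-C}$. Considering
the orbit of oriented edges which occurs most often in it, we find, for $N$ large, a return segment
for an element $a$ with $\ell_Y(a)\geq\lambda^{N-C}$. So $f_Y^N(e)$ contains points $y$ and $ay$
whose images under $h$ are at distance at least $\ell_X(a)\geq\lambda^{N-C}$.

Fix $N\leq C$ so large that $[h(y),h(ay)]$ contains an edge $q(e)$ at distance more than $\Lip(h)$
from both ends. By bounded cancellation:
\begin{equation}\label{anchor}
\text{if the axis of $\gamma$ in $Y$ contains $f_Y^N(e)$, then its axis in $X$ contains $q(e)$.}
\end{equation}
Make this choice for one edge in each orbit, and extend it by $q(ae)=\phi^N(a)q(e)$. Since
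$q(e)\subseteq h(f_Y^N(e))$, adjacent edges $e,e'$ have $q(e)$ and $q(e')$ within distance
$\lambda^C$.

\medskip\noindent\emph{Step 2: finding enough turns.}
The axis of $g$ in $Y$ has at most $\lambda^C$ edges per period. Applying $f_Y^j$, we see that the
axis of $\phi^j(g)$ in $Y$ is cut into legal segments by at most $\lambda^C$ break points per period.
On the other hand,
$$\ell_Y(\phi^j(g))\geq\lambda^{-C}\ell_X(\phi^j(g))\geq\lambda^{j-C}.$$
As $R_Y\leq C$, there is $j\leq C$ for which one of these legal segments is longer than
$2R_Y+2E+4$. It contains a return segment $\sigma$, for some element $a$, such that all points of the
axis within distance $1$ of $\sigma$ are protected.

The axis of $a$ is legal. So, for $0\leq i\leq2n$, each turn crossed by the axis of $\phi^i(a)$ is a
translate of a turn crossed by $f_Y^i(\sigma)$. By Lemma~\ref{fills}, the translates of the latter
turns form a filling Whitehead graph $W$.

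Let $e,e'$ be the two edges of a turn crossed by $f_Y^i(\sigma)$. They have length at most $1$, so by
Lemma~\ref{protect} they are protected edges of the axis of $\phi^{j+i}(g)$. By the same lemma,
$f_Y^N(e)$ and $f_Y^N(e')$ lie on the axis of $\phi^{j+i+N}(g)$ in $Y$. By~\eqref{anchor}, $q(e)$ and
$q(e')$ lie on the axis of this element in $X$.

\medskip
Let $\Delta$ be the simplex of $Y\phi^{-N}$. For the action of $G$ on this tree, $q$ is equivariant.
Choose the representatives $e_i$ so that each $q(e_i)$ is one of the fixed representatives in $X$.
Then, for a suitable $M\leq C$, every turn of $W$ between $ae_i$ and $a'e_{i'}$ has
$a^{-1}a'\in\Sigma_M$.
\end{proof}

\Count
\begin{proof}
The bound on the diameter follows from Theorem~\ref{main}, because $\lambda^E\geq2$.

Let $\Delta$ be as in Proposition~\ref{encode}, with its filling graph $W$. We claim that $W$
contains a filling Whitehead graph $W_0$ with at most $2E$ orbits of turns. Start with no turns, so
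that there are at most $2E$ orbits of sparse components. If the current graph does not fill, then
some turn of $W$ leaves one of its sparse components. Adding the orbit of that turn lowers the number
of orbits of sparse components. This proves the claim.

Identify the set of directions with $G\times\{1,\dots,p\}\times\{\pm\}$, using the $e_i$. An orbit of
turns of $W_0$ is specified by two indices, two signs and an element of $\Sigma_M$. So there are at
most $E(4E^2|\Sigma_M|+1)^{2E}\leq\lambda^C$ possibilities for $p$ and $W_0$.

These data determine $\Delta$. Indeed, since $W_0$ fills, two directions are based at the same vertex
if and only if they lie in the same component of $W_0$, or the stabilisers of their components are
non-trivial subgroups of the same conjugate of some $G_i$. This recovers the tree with its action.
\end{proof}

\begin{rem}
By Corollary~\ref{thick}, the polytopes $P$ in Lemma~\ref{liouville} are compact subsets of
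$\Min_1(\phi)$. By Theorem~\ref{count}, the $\langle\phi\rangle$-translates of finitely many of them
cover it. This is the co-compactness theorem of~\cite{FMS3}.
\end{rem}

\subsection{Lower bounds}
\begin{prop}\label{sharp}
\begin{enumerate}
\item Suppose that all positive powers of $[\psi]$ are irreducible and that $\lambda(\psi)>1$. For
$\phi=\psi^{2m}$, the diameter of $\Min_1(\phi)/\langle\phi\rangle$ is at least
$\frac12\log\lambda(\phi)$.
\item For $m\geq1$, the automorphism $\phi:a\mapsto a^mb,\ b\mapsto a$ of $F_2$ is irreducible, with
$m<\lambda(\phi)<m+1$, and $\Min_1(\phi)$ meets at least $m$ orbits of simplices.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $Y\in\Min_1(\psi)$. Both $Y$ and $Y\psi^m$ are train track points of $\phi$. We have
$\Lambda(Y,Y\psi^j)=\lambda(\psi)^j$ for $j\geq0$. So
$d(Y\psi^m,Y\phi^t)\geq m\log\lambda(\psi)=\frac12\log\lambda(\phi)$ for all $t$.

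(2) The eigenvalues on the abelianisation are $(m\pm\sqrt{m^2+4})/2$. They are not roots of unity, so
no primitive conjugacy class is periodic and $\phi$ is irreducible. For $0\leq j<m$, in the basis
$x=a$, $y=a^jb$, we have $\phi(x)=x^{m-j}y$ and $\phi(y)=(x^{m-j}y)^jx$. These words are positive, so
the simplex of the corresponding rose contains a train track point, and $\lambda(\phi)$ is the larger
eigenvalue.

If two of these simplices were in the same orbit, some $\phi^t$ with $t\geq1$ would send one basis to
another, up to order, conjugation and inversion. For $t\geq2$ this is impossible, since both images
have positive exponent sum in $b$. For $t=1$ it is impossible because $\phi(a)=a^mb$ occurs in none
of the bases.
\end{proof}

\section{Applications}\label{s8}

\subsection{The size of conjugators}
\Conjugator
\begin{proof}
Suppose that $[\psi]=[\theta_0^{-1}\phi\theta_0]$. Then $\lambda_\phi(O)=\|\phi\|$ and
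$\lambda_\phi(O\theta_0^{-1})=\|\psi\|$. Theorem~\ref{main} gives $t$ with
$d(O,O\theta_0^{-1}\phi^t)\leq C\log(2\|\phi\|\,\|\psi\|)$. Take $\theta=\phi^{-t}\theta_0$.
\end{proof}

\subsection{The conjugacy problem for irreducible elements of $\Out(F_n)$}
We use Bell's theorem \cite[Appendix]{Kap}: for fixed $n$, the Bestvina--Handel algorithm~\cite{BH}
finds an irreducible train track representative, or a reduction, in time polynomial in the size of a
given topological representative.

\Algorithm
\begin{proof}
Compute train track representatives $f:\Gamma\to\Gamma$ and $f':\Gamma'\to\Gamma'$, on graphs with
all valences at least three. Choose bases of both fundamental groups from maximal trees. Identify
$F_n$ with $\pi_1(\Gamma)$, and let $\phi$ be induced by $f$. Let $x_1,\dots,x_n$ be the basis of
$\pi_1(\Gamma')$, and let $\phi'$ be the automorphism of this group induced by $f'$. We must decide
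whether some isomorphism $\theta:\pi_1(\Gamma')\to F_n$ satisfies $\theta\phi'=\phi\theta$ up to an
inner automorphism.

Let $X$ be the universal cover of $\Gamma$, with representative edges meeting a fixed lift of the
maximal tree. Let $L\geq\lambda(\phi)$ be the largest number of edges in the image of an edge under
$f$. Define $\Sigma\supseteq\Sigma_M$ like the set of Proposition~\ref{encode}, but asking that the
two edges be separated by at most $L^M$ edges. It consists of at most $L^C$ words of length at most
$L^C$. It can be listed in polynomial time, because only boundedly many iterates of $f$ are involved.

Suppose that $\theta$ exists. It marks $\Gamma'$ as a train track point of $\phi$. Composing $\theta$
with a power of $\phi$, we may assume that its simplex is one of those in Proposition~\ref{encode}.
All vertices are free, so the filling graph is connected at each of them. Hence, for any two adjacent
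edges $ae_i$ and $a'e_{i'}$, the element $a^{-1}a'$ is a product of at most $2E$ elements of
$\Sigma$.

Composing $\theta$ with an inner automorphism, we may also assume that the base vertex lifts to an
endpoint of some $e_i$. Each $x_j$ is a loop with at most $2E$ edges. Following its lift from $e_i$
to $\theta(x_j)e_i$, we see that $\theta(x_j)$ is a product of at most $2E(2E+1)$ elements of
$\Sigma$.

So it is enough to try the polynomially many $n$-tuples of such products. For each tuple, check by
Stallings folds whether it is a basis of $F_n$. Then check whether $(\theta\phi'(x_j))_j$ and
$(\phi\theta(x_j))_j$ are simultaneously conjugate in $F_n$. Both tests take polynomial time.
\end{proof}

\end{document}
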